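\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title[Discrete Drinfel'd-Sokolov hierarchies]{Discrete Drinfel'd-Sokolov hierarchies exist exactly for the classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\Z{\mathbb Z}
\def\KK{\mathbb K}
\def\T{\mathcal T}
\def\A{\mathcal A}
\def\G{\mathcal G}
\def\HH{\mathcal H}
\def\LL{\mathcal L}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\bb{\mathfrak b}
\def\uu{\mathfrak u}
\def\zz{\mathfrak z}
\def\mm{\mathfrak m}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\wt}{wt}

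\begin{document}
\begin{abstract}
In this paper we prove that the Drinfel'd-Sokolov hierarchy of a simple Lie algebra of rank $r$ is the continuous limit of a commuting family of evolutionary differential-difference equations in $r$ unknowns if, and only if, the algebra is classical. In types $A,B,C,D$ we construct local lattice hierarchies. In types $G_2,F_4,E_6,E_7,E_8$ we show that none exists, even with the nonlocal terms produced by fractional powers of difference operators, and without assuming a Lax pair or a Poisson structure. This answers, in this class of equations, a question of E.~Frenkel.
\end{abstract}
\maketitle

\section{Introduction and Background}

Every complex simple Lie algebra $\g$ of rank $r$ has an associated hierarchy of commuting evolution equations in $r$ unknown functions, the generalized KdV hierarchy of Drinfel'd and Sokolov \cite{DS}. For $\mathfrak{sl}_m$ these are the Gelfand-Dickey equations. They are generated by the fractional powers of a differential operator of order $m$, and they are Hamiltonian for the classical $W_m$-algebra.

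For $\mathfrak{sl}_m$ this picture survives when the derivative is replaced by a shift. The author of \cite{F} used fractional powers of $q$-difference operators to deform the hierarchy. The authors of \cite{MW} found lattice analogues of the Poisson brackets and of the flows on twisted projective polygons. The brackets were shown to be compatible in \cite{CM}, and the lattice $W_m$-algebra was described through difference operators in \cite{IM}. In \cite{MB} the whole pencil was written in those terms, and the traces of fractional powers were shown to be in involution. These lattice systems have the same number of unknowns, $m-1$, as their continuous counterparts.

The problem of finding such hierarchies for the other Lie algebras was posed in the introduction to \cite{F}. The discrete $W$-algebras were soon defined for every $\g$ in \cite{FRS,SS}, again with $r$ generating fields, but no commuting flows came with them. Discrete equations are known for several other types. They include the Sawada-Kotera lattices of \cite{AP}, the discrete Toda field equations of \cite{GHY}, and the implicit semi-discrete equations of types $A_r^{(1)}$, $A_{2r}^{(2)}$, $C_r^{(1)}$, $D_{r+1}^{(2)}$ in \cite{YF}, whose authors also ask which Lie algebras admit integrable discrete equations. Related Frobenius structures for the classical types appear in \cite{JLTZ}.

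In this paper we will prove that \emph{the Drinfel'd-Sokolov hierarchy of $\g$ has a discretization in $r$ unknowns exactly when $\g$ is of type $A$, $B$, $C$ or $D$} (Theorem \ref{main}). The statement concerns evolutionary equations in exactly $r$ unknowns. It does not cover implicit equations or lattices with additional fields, and we make no claim about Hamiltonian structures for the hierarchies we construct.

The construction is in section 3. It uses double Bruhat cells of loop groups, a known source of integrable systems \cite{FM,W}. For each classical algebra we find a cell with $r$ parameters whose flows have the entire Drinfel'd-Sokolov hierarchy as their limit.

The obstruction occupies the last three sections. We show that the resonances among the plane waves of any discretization satisfy a Jacobi identity. From it we recover a root system and an algebraic curve in its torus, whose degree is the number of unknowns. For the exceptional algebras no suitable curve of degree $r$ exists. The use of resonances to test integrability goes back to \cite{ZS}, and symbols of lattice equations are used in \cite{MNW}. The resonances of the continuous hierarchy follow the fusing rule of \cite{D}, and our Jacobi identity is a lattice counterpart of the cancellation of poles in affine Toda theory, see \cite{DP}.

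\section{The Drinfel'd-Sokolov hierarchy and its discretizations}

Let $h$ be the Coxeter number of $\g$ and $1=m_1\le\dots\le m_r=h-1$ its exponents. Let $\g=\bigoplus\g_i$ be the principal grading, $f=\sum f_i\in\g_{-1}$ the sum of the negative Chevalley generators, and $p_i\in\g_{m_i}$ a basis of highest weight vectors for the principal $\mathfrak{sl}_2$. We recall some facts from \cite{K1}. The element $\Lambda=f+p_r$ is regular semisimple. Denote its centralizer by $\h$, the roots of $\h$ by $\Phi$, and the component of $x\in\g$ along a root $\alpha$ by $x^\alpha$. Let $\zeta=e^{2\pi\sqrt{-1}/h}$. The automorphism $c$ equal to $\zeta^i$ on $\g_i$ acts on $\h$ as a Coxeter element, with $r$ orbits of size $h$ in $\Phi$. The functionals $x\mapsto x^\alpha$, one for each orbit, form a basis of $\g_0^*$.

Let $J$ be the multiset of the numbers $m_i+nh$, $n\ge0$. Choose $\Lambda_j\in\h$ for $j\in J$ so that $c\Lambda_j=\zeta^{-j}\Lambda_j$, $\Lambda_1=\Lambda$, $\Lambda_{j+h}=\Lambda_j$, and the $\Lambda_{m_i}$ form a basis. Comparing $j=1$ with $j=h+1$ we see that, for $\alpha\in\Phi$, $\beta\in\h^*$ and $x\ne0$,
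\begin{equation}\label{orbit}
\beta(\Lambda_j)=x^j\alpha(\Lambda_j)\ \text{ for all } j\quad\Longrightarrow\quad x=\zeta^n,\ \ \beta=c^n\alpha\ \text{ for some } n.
\end{equation}

The unknowns of the hierarchy are $w=(w_1,\dots,w_r)$. For a vector $\xi$ with $r$ components write $\xi(z)=\sum z^{-m_i}\xi_ip_i$, and set $U=z\Lambda+w(z)$. This is $f+\mu p_r+\sum w_ip_i$ after putting $\mu=z^h$ and multiplying $\g_i$ by $z^{-i}$, and we always identify $\g[\mu]$ with its image under this map. We give $z$ and $\partial=\partial/\partial x$ weight $1$, and $w_i$ weight $m_i+1$. An equation $w_t=K$ has weight $j$ if $K_i$ has weight $m_i+1+j$. The $j$th Drinfel'd-Sokolov equation $w_t=K^j$ has weight $j$, and there is a $\g[\mu]$-valued differential polynomial $M^j$ of weight $j$, with $M^j|_{w=0}=z^j\Lambda_j$, such that $(K^j,M^j)$ solves
\begin{equation}\label{zc}
K(z)=\partial M+[M,U].
\end{equation}
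For details, see \cite{DS}.

Substitute $w=\sum\epsilon_ie^{k_ix}\xi_i$ in $K^j$. The coefficients of $\epsilon_1$ and $\epsilon_1\epsilon_2$, with the exponentials removed, are the \emph{symbols} $\Omega_j(k_1)\xi_1$ and $B_j(\xi_1,\xi_2)$. Given $k\neq0$ and $\alpha\in\Phi$, put $\ell_\alpha(\xi)=\xi(z)^\alpha$, where $z=k/\alpha(\Lambda)$.

\begin{proposition}\label{ds}
\begin{enumerate}
\item[1.] The $\ell_\alpha$, one for each $c$-orbit, form a basis of left eigenvectors of $\Omega_j(k)$, with eigenvalues $\alpha(\Lambda_j)(k/\alpha(\Lambda))^j$.
\item[2.] Let $\alpha,\beta,\gamma=\alpha+\beta$ be roots. Put $k_1=z_1\alpha(\Lambda)$, $k_2=z_2\beta(\Lambda)$, $k_1+k_2=z_3\gamma(\Lambda)$, and let $\xi_1,\xi_2$ be the eigenvectors at $k_1,k_2$ dual to $\ell_\alpha,\ell_\beta$. For some $j$ the function
\[
\delta_j=z_1^j\alpha(\Lambda_j)+z_2^j\beta(\Lambda_j)-z_3^j\gamma(\Lambda_j)
\]
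has a simple zero along $z_1=z_2$, while $\ell_\gamma B_j(\xi_1,\xi_2)$ does not vanish there.
\item[3.] If $K$ is independent of $\mu$, $M$ is $\g[\mu]$-valued, (\ref{zc}) holds and $M|_{w=0}=0$, then $K=0$ and $M=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $m$ is the linear symbol of $M^j$ applied to $\xi$, the linear part of (\ref{zc}) reads
\begin{equation}\label{lin}
(\Omega_j\xi)(z)-z^j[\Lambda_j,\xi(z)]=(k-z\ad\Lambda)m .
\end{equation}
Its $\alpha$-component at $z=k/\alpha(\Lambda)$ gives the eigenvalue. Also, $\ell_\alpha(\xi)$ is the $\alpha$-component of $\sum k^{-m_i}\xi_i(\ad\Lambda)^{m_i}p_i$, and the vectors $(\ad\Lambda)^{m_i}p_i=(\ad f)^{m_i}p_i$ form a basis of $\g_0$. This proves 1.

The quadratic part of (\ref{zc}) gives $\ell_\gamma B_j=([m',\xi_2(z_3)]+[m'',\xi_1(z_3)])^\gamma$, where $m',m''$ are found from (\ref{lin}) for $\xi_1,\xi_2$. Expanding in eigenvectors of $\ad\h$ we get
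\[
\ell_\gamma B_j(\xi_1,\xi_2)=\delta_j\,\big[(k_1-z_3\ad\Lambda)^{-1}\xi_1(z_3),\,\xi_2(z_3)\big]^\gamma .
\]
Only roots $\alpha'$ with $\alpha'(\Lambda)=\alpha(\Lambda)$ can contribute a pole of the bracket at $z_1=z_2$. Those other than $\alpha$ lie in other orbits, so that $\xi_1(z_1)^{\alpha'}=0$. The root $\alpha$ contributes a simple pole, since $\alpha+\beta$ is a root. Finally $\alpha$ and $\gamma$ are not proportional, so some $\delta_j$ has a simple zero. This proves 2.

In 3, the symbols of the terms of lowest degree in $w$ satisfy $K(z)=(k-z\ad\Lambda)M$, with $k$ the sum of the wave numbers. All $\ell_\alpha(K)$ vanish, so these terms of $K$ are zero, and then so are those of $M$.
\end{proof}

We now move to the lattice. Let $u=(u_n)_{n\in\Z}$ with $u_n\in\CC^r$, and let $(\T u)_n=u_{n+1}$. A \emph{lattice equation} is $u_t=F(u)$, where $F$ is a formal power series with $F(0)=0$. We require each homogeneous part of $F$ to be built from the components of $u$ by finitely many sums, products and operators $p(\T)$, where $p$ is a rational function regular at $1$. This includes every analytic equation $u_t=F(u_{n-d},\dots,u_{n+d})$ near a constant equilibrium. It also includes the equations of \cite{F,MB}, which involve $(1+\T+\dots+\T^{m-1})^{-1}$. We define symbols by substituting $u_n=\sum\epsilon_iq_i^n\xi_i$. They are rational in the $q_i$, and
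\begin{equation}\label{poles}
\text{their poles lie on hypersurfaces }\ \textstyle\prod_{i\in I}q_i=\text{constant}\ne1 .
\end{equation}

Let $\A$ be the ring of formal series in the $\partial^nw_i$, with $\T=e^\partial$. A \emph{change of variables} is $u=\Psi(w)$, where $\Psi\in\A^r$ has no constant term and the matrix $(\partial\Psi_i/\partial w_l)(0)$ is invertible. It turns a lattice equation into an equation $w_t=F^\Psi(w)$ with $F^\Psi\in\A^r$.

\begin{definition}
A \emph{discretization} of the Drinfel'd-Sokolov hierarchy of $\g$ consists of a change of variables $\Psi$ and pairwise commuting lattice equations $u_t=F_j(u)$, $j\in J$, such that
\[
F_j^\Psi=K^j+\text{terms of higher weight}.
\]
\end{definition}

This is the usual continuous limit: the weight counts powers of the lattice step $\varepsilon$ once $w_i$ is scaled by $\varepsilon^{m_i+1}$. Since a $q$-shift is a shift in the logarithm of the variable, $q$-deformed hierarchies are covered as well.

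\begin{theorem}\label{main}
The Drinfel'd-Sokolov hierarchy of $\g$ has a discretization if, and only if, $\g$ is of type $A_r$, $B_r$, $C_r$ or $D_r$. In those cases the $F_j$ can be chosen to be Laurent polynomials in finitely many of the $e^{u^i_n}$, with a zero curvature representation.
\end{theorem}

\section{Commuting families for the classical algebras}

Let $G$ be the adjoint group of $\g$, $H$ the torus with Lie algebra $\g_0$, and $\bb_\pm$ the standard Borel subalgebras. Consider the subalgebras
\[
\hat\bb_+=\bb_++\lambda\g[[\lambda]],\qquad \hat\bb_-=\bb_-+\lambda^{-1}\g[\lambda^{-1}]
\]
of $\g((\lambda))$. The elements $\lambda^{-\eta}\dot v$, with $\eta$ a coweight and $v$ in the Weyl group, represent the affine maps $x\mapsto vx+\eta$. In the coordinates of \cite{B} we choose such an element $\pi$, preserving the fundamental alcove and hence $\hat\bb_\pm$, and a Coxeter element $s$. We put $\tau=\pi s$.
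\[
\begin{array}{c|c|c|c}
&\pi(x)&s&\tau(x)\\ \hline
A_r&(1+x_{r+1},x_1,\dots,x_r)&s_r\cdots s_1&(1+x_1,x_2,\dots,x_{r+1})\\
B_r&(1-x_1,x_2,\dots,x_r)&s_1\cdots s_r&(1+x_r,x_1,\dots,x_{r-1})\\
C_r&(\frac12-x_r,\dots,\frac12-x_1)&s_r\cdots s_1&(\frac12+x_1,\frac12-x_r,\dots,\frac12-x_2)\\
D_r&(1-x_1,x_2,\dots,x_{r-1},-x_r)&s_1\cdots s_r&(1+x_{r-1},x_1,\dots,x_{r-2},x_r)
\end{array}
\]
A power $\tau^N$ is the translation by $N\nu$, where $\nu$ is, respectively,
\[
(1,0,\dots,0),\quad \tfrac1r(1,\dots,1),\quad \tfrac12(1,0,\dots,0),\quad \tfrac1{r-1}(1,\dots,1,0).
\]
In each case $\langle2\rho,\nu\rangle=r$, where $2\rho$ is the sum of the positive roots. Moreover, the linear part of $\tau$ fixes the center $\zz$ of the centralizer of $\nu$. This center is $\CC\nu$, except in type $D$, where it is spanned by $\nu$ and $(0,\dots,0,1)$.

Let $y$ be the product of the $\exp f_i$ in the order given by $s$. Our Lax matrix is
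\[
L=a\,\pi\,y,\qquad a=(a_n),\quad a_n\in H .
\]
In the next two statements all coefficients are Laurent polynomials in the $a_n$. Let $\hat N$ be the pro-unipotent group whose Lie algebra is the nilradical of $\hat\bb_+$. We split this algebra as $\uu_-\oplus\uu_0\oplus\uu_+$ according to the sign of $\ad\nu$.

\begin{lemma}\label{dress}
There is $g\in\hat N$ such that $L'=(\T g)^{-1}Lg\in H\tau\exp\uu_0$.
\end{lemma}
\begin{proof}
The argument is a difference version of the reduction to a Levi subgroup in \cite{GHKR}. The element $\tau$ has length $r$, so it makes exactly $r$ positive affine roots negative. There are $\langle2\rho,\nu\rangle=r$ orbits of $\tau$ on affine roots whose linear part is positive on $\nu$, and each passes from positive to negative roots. So each does it once, and no other orbit does. Hence $\tau$ normalizes $\uu_0$, and the groups $N_\pm^n=\tau^{\mp n}(\exp\uu_\pm)\tau^{\pm n}$ decrease to $1$. The set $N_-^l\exp(\uu_0)N_+^n$ is the group $\tau^l\hat N\tau^{-l}\cap\tau^{-n}\hat N\tau^n$.

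Since $y$ lies in the Bruhat cell of $s$, a first gauge transformation brings $L$ to the form $\dot\tau u_-u_0u_+$, with $\dot\tau\in H\tau$, $u_0\in\exp\uu_0$ and $u_\pm\in N^0_\pm$. Suppose that $u_-\in N_-^l$ and $u_+\in N_+^n$. Gauging by $u_+^{-1}$ gives $\dot\tau(\dot\tau^{-1}\T(u_+)\dot\tau)u_-u_0$, which raises $n$ by one. Gauging instead by $\T^{-1}(\dot\tau u_-\dot\tau^{-1})$ raises $l$ by one. We alternate both steps. The gauges tend to $1$, so their product converges.
\end{proof}

For $b\in\zz[\lambda^{-1}]$ put $R_b=\Ad(g)b$. These elements commute with each other and satisfy $\T R_b=\Ad(L)R_b$.

\begin{proposition}\label{flows}
There is a unique $M_b\in\hat\bb_-$, congruent to $R_b$ modulo $\hat\bb_+$, for which
\begin{equation}\label{lax}
\partial_bL=(\T M_b)L-LM_b
\end{equation}
is an evolution equation for $a$. These evolutions commute.
\end{proposition}
\begin{proof}
The congruence determines $M_b$ up to a term $\theta\in\g_0$. The element $\Ad(L^{-1})\T M_b-M_b$ lies in $\hat\bb_-$. It does not change if we replace $M_b$ by $M_b-R_b$, so it also lies in $\hat\bb_++\Ad(y^{-1})\hat\bb_+$. Therefore it belongs to $\bb_-\cap(\bb_++\Ad(y^{-1})\bb_+)$. This space has dimension $2r$, since $s$ has length $r$, and so it equals $\g_0\oplus\Ad(y^{-1})\g_0$. Adding $\theta$ to $M_b$ changes the first component by $-\theta$. Exactly one choice makes that component zero, which is the condition $(\partial_bL)L^{-1}\in\g_0$.

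Next, $X=\Ad(g^{-1})(\partial_bR_{b'}-[M_b,R_{b'}])$ satisfies $\T X=\Ad(L')X$. It lies in the image of $\ad b'$, so it has no component commuting with $\nu$. Iterating the equation changes the order in $\lambda$ of any other nonzero component without bound, while $\T$ preserves it. Thus $X=0$. It follows that, modulo $\hat\bb_+$,
\[
\kappa=\partial_bM_{b'}-\partial_{b'}M_b-[M_b,M_{b'}]\equiv[R_b,R_{b'}]-[R_b-M_b,R_{b'}-M_{b'}]\equiv0 .
\]
Hence $\kappa\in\g_0$. Since $[\partial_b,\partial_{b'}]L=(\T\kappa)L-L\kappa$ is a variation of $a$, the uniqueness of $\theta$ gives $\kappa=0$.
\end{proof}

We now find the equilibrium at which the limit will be taken.

\begin{lemma}\label{equil}
There is $a^0\in H$ such that $L^0(\lambda)=a^0\pi y$ has the following properties.
\begin{enumerate}
\item[1.] $L^0(1)$ is regular unipotent, and in the vector representation $\log L^0(\lambda)$ has an eigenvalue of exact order $(\lambda-1)^{1/h}$.
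\item[2.] The basic invariant polynomials of $\log(a\pi y)|_{\lambda=1}$ are local coordinates at $a^0$.
\item[3.] No nonzero rational function $\xi(\lambda)\in\g$ commuting with $L^0(\lambda)$ is orthogonal to $\Ad(g)\zz$, where $g$ is evaluated at $a^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $a$ constant, with diagonal entries $a_i$ in the vector representation. In types $B,C,D$ let $P(X)=\prod_{i=1}^r(X-[x_i])$, where $x_i^{\pm1}$ are the eigenvalues of $L$ and $[x]=x+x^{-1}$. The extra eigenvalue $1$ of type $B$ is omitted.

Conjugate $L$ by $\lambda^{x}$, where $x$ is a point of the open alcove fixed by $\pi$. Then $\pi$ becomes constant (up to a scalar in type $A$), and $y$ tends to $1$ as $\lambda\to\infty$. So the eigenvalues of $L$ at $\infty$ are asymptotic to those of $a\pi$. In the same way, those of $L'$ at $\lambda=0$ are asymptotic to those of $\dot\tau$. Here we use a point with $\tau x=x+\nu$ at which the affine roots of $\uu_0$ are positive, obtained by averaging. The characteristic polynomial is a Laurent polynomial in $\lambda$, or in $\lambda^{1/2}$ in type $C$, and these two asymptotics determine it:
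\begin{align*}
A_r:&\quad \det(x-L)=x^{r+1}-\lambda^{-1}b_1\prod_{i=2}^{r+1}(x-b_i),\\
B_r:&\quad P=(X+2)\prod_{i=2}^r(X-[b_i])+\lambda^{-1}b_1,\\
C_r:&\quad P=X^{\epsilon}\!\!\prod_{i\ \mathrm{even}}\!\!(X^2-2-[b_i])+\lambda^{-1/2}b_1X^{1-\epsilon}\!\!\!\prod_{i>1\ \mathrm{odd}}\!\!\!(X^2-2-[b_i]),\\
D_r:&\quad P=(X^2-4)\prod_{i=2}^{r-1}(X-[b_i])+\lambda^{-1}b_1(X-[b_r]).
\end{align*}
In type $C$ we have $1\le i\le r$, and $\epsilon\in\{0,1\}$ is the parity of $r$. Up to nonzero constants, the $b_i$ are the following independent monomials. In type $C$ they are $b_1=a_1$, $b_{2i}=a_i/a_{r+1-i}$ and $b_{2i+1}=a_{i+1}/a_{r+1-i}$. Otherwise $b_i=a_i$, except that $b_1=a_1\cdots a_r$ in type $B$ and $b_1=a_1\cdots a_{r-1}$ in type $D$. We can therefore choose $a^0$ so that the four polynomials become
\begin{equation}\label{curves}
\begin{aligned}
A_r:&\quad x^{r+1}+\lambda^{-1}\big((x-1)^{r+1}-x^{r+1}\big),\\
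B_r:&\quad (X-2)^r-(-4)^r(1-\lambda^{-1}),\\
C_r:&\quad \tfrac12(1+\lambda^{-1/2})(X-2)^r+\tfrac12(1-\lambda^{-1/2})(X+2)^r,\\
D_r:&\quad (X-2)\big((X-2)^{r-1}-(-4)^{r-1}(1-\lambda^{-1})\big).
\end{aligned}
\end{equation}
Then $L^0(1)$ is unipotent, and there is an eigenvalue of the stated order. Grade $\g$ by an $\mathfrak{sl}_2$-triple so that $\log L^0(1)$ has degree $-1$, and let $d$ be the top degree. Rescaling by this grading shows that all eigenvalues of $\log L^0(\lambda)$ are $O((\lambda-1)^{1/(d+1)})$. Hence $d\ge h-1$, which happens only for a regular nilpotent. This proves 1.

At $a^0$ each of the two summands in the general formulas has simple roots. Also $[b_i]\ne\pm2$ wherever $[b_i]$ appears, except that $b_r=1$ in type $D$. So in types $A,B,C$ we recover the $b_i$ holomorphically from the polynomial at $\lambda=1$. In type $D$ the polynomial is stationary in $b_r$ and, to first order, determines the other $b_i$. The square of the Pfaffian is a unit times $P(2)=b_1(2-[b_r])$, so the Pfaffian is a unit times $b_r-1$. This proves 2.

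The eigenvalues of $\xi$ define a function on the curve (\ref{curves}) of eigenvalues $x$. Orthogonality to $\Ad(g)\nu$ says that its sum over the sheets on which $x\to\infty$ as $\lambda\to0$ is zero. In types $A$ and $C$ there is one such sheet and the curve is irreducible, so $\xi=0$. In type $B$ a loop around $\lambda=\infty$ exchanges a single pair of sheets $x,x^{-1}$, on which the eigenvalues of $\xi$ are opposite. So one term of the sum vanishes, and irreducibility gives $\xi=0$. In type $D$ the second generator of $\zz$ shows that $\xi$ vanishes on the eigenspace $x\equiv1$, and the rest is the case $B_{r-1}$.
\end{proof}

\begin{theorem}\label{exist}
Put $a=a^0e^u$. Suitable finite linear combinations of the evolutions (\ref{lax}) form a discretization of the Drinfel'd-Sokolov hierarchy of $\g$.
\end{theorem}
\begin{proof}
On constant sequences (\ref{lax}) preserves the invariants of $L$, so $u=0$ is an equilibrium by part 2 of Lemma \ref{equil}. Let $M^0_b$ be the value of $M_b$ there. It commutes with $L^0$.

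\emph{The change of variables.} Let $\mm$ be the maximal ideal of the ring of formal series in $\mu=\lambda-1$ and $u,\partial u,\dots$. For $\tilde U\in f+\g\otimes\mm$ let $\Hol\tilde U=\psi(x+1)\psi(x)^{-1}$, where $\partial\psi=\tilde U\psi$, expanded in Taylor series at $x$. The linearization of $\Hol$ at $f$ is $\int_0^1e^{\sigma(\partial-\ad f)}d\sigma$, which is invertible because $\partial-\ad f$ is topologically nilpotent. So $\Hol$ is a formal isomorphism onto $e^f\exp(\g\otimes\mm)$, and it intertwines continuous and discrete gauge transformations. After a constant conjugation $L^0(1)=e^f$, and then $L=\Hol\tilde U$. Since $\g=[f,\g]\oplus\sum\CC p_i$, a gauge transformation constructed order by order gives
\[
\tilde U=f+\sum\tilde w_ip_i,\qquad \tilde w_i\in\mm .
\]
Define $w_i=\tilde w_i|_{\mu=0}$. By part 2 of Lemma \ref{equil}, and because the basic invariants are coordinates on this slice \cite{K2}, this relation can be inverted to a change of variables $u=\Psi(w)$. By part 1, the coefficient of $\mu$ in $\tilde w_r|_{u=0}$ is not zero, and we rescale $\mu$ to make it $1$. Since $\mu$ has weight $h$, we get $\tilde U=U+{}$terms of higher weight. Equation (\ref{lax}) becomes
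\begin{equation}\label{zct}
\partial_b\tilde U=\partial\tilde M_b+[\tilde M_b,\tilde U],
\end{equation}
where $\tilde M_b|_{w=0}$ is conjugate to $M_b^0$ by an element independent of $b$.

\emph{The $M^0_b$ are $\mu$-adically dense in the centralizer of $L^0$ in $\g[[\mu]]$.} Let $\HH$ be the vector bundle on the $\lambda$-sphere whose sections commute with $L^0$, lie in $\hat\bb_+$ at $0$, and lie in the completion of $\hat\bb_-$ at $\infty$. A global section is an element of $\g_0$ commuting with a regular unipotent, so it is zero. Enlarge $\HH$ to $\HH_n$ by allowing at $0$ the elements of $\Ad(g)\lambda^{-n}\zz[[\lambda]]$. Every global section of $\HH_n$ is then of the form $M_b^0$. By Serre duality, the obstruction to prescribing its $N$-jet at $\lambda=1$ is dual to a space of $\HH^*$-valued differentials. These have a pole of order at most $N+1$ at $1$, and their pairing with $\Ad(g)\zz$ vanishes to order $n$ at $0$. Such spaces are finite dimensional and decrease with $n$. Their intersection is zero by part 3 of Lemma \ref{equil}, so they vanish for large $n$. This proves the claim.

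\emph{The limit.} The gradients of the basic invariants at $\tilde U|_{w=0}$ commute with it. Their leading terms are $z^{m_i}$ times the gradients at $\Lambda$, which form a basis of $\h$ \cite{K2}. By density, for every $j\in J$ there is $b$ such that $\tilde M_b|_{w=0}=z^j\Lambda_j+{}$terms of higher weight. Let $d\le j$ be the lowest weight present in $\tilde M_b$ or in the equation for $\partial_bw$. By (\ref{zct}), their components of weight $d$ solve (\ref{zc}). Part 3 of Proposition \ref{ds} shows first that $d=j$, and then that these components are $M^j$ and $K^j$.
\end{proof}

\section{Resonances of lattice waves and the Jacobi identity}

For the rest of the paper $\g$ is exceptional, and we assume that a discretization exists. Let $V$ be the span of the $F_j$. For $F\in V$ let $\Omega_F(q)$, $B_F$, $C_F$ be its linear, quadratic and cubic symbols. The matrices $\Omega_F(q)$ commute.

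Pass to the variables $w$ and conjugate by $\mathrm{diag}(k^{m_i})$. Then $k^{-j}\Omega_{F_j}(e^k)$ becomes a power series in $k$ with constant term $\Omega_j(1)$. By Proposition \ref{ds} and (\ref{orbit}), these constant terms have $r$ distinct joint eigenvalues. Hence the $\Omega_F(e^k)$ have $r$ distinct joint eigenvalues $\omega^\alpha(k)$, one for each $c$-orbit, and
\begin{equation}\label{branch}
\omega^\alpha(k)(F_j)=\alpha(\Lambda_j)\big(k/\alpha(\Lambda)\big)^j+O(k^{j+1}).
\end{equation}
In particular every $\Omega_F(1)$ is nilpotent. The joint eigenvalues form a possibly reducible algebraic curve $\mathcal X$, of degree $r$ over the $q$-line.

Let $\KK$ be the field of Puiseux series in $z$ that are algebraic over $\CC(z)$, and let $\G=\Aut(\KK/\CC)$. A \emph{wave} is a pair $P=(q_P,\omega_P)$, where $q_P\in\KK$ is nonconstant and $\omega_P:V\to\KK$ is a joint eigenvalue of the $\Omega_F(q_P)$. We denote by $e_P$ the eigenvector whose first nonzero entry is $1$. We add pairs by the rule
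\[
(q,\omega)+(q',\omega')=(qq',\omega+\omega').
\]
There are $r$ waves with a given $q_P$. Waves are the nonconstant $\KK$-points of $\mathcal X$, so those on one component are conjugate under $\G$.

A wave has \emph{type} $\alpha\in\Phi$ if $k=\log q_P=\alpha(\Lambda)z+o(z)$ and $\omega_P=\omega^\alpha(k)$. In that case $\omega_P(F_j)=\alpha(\Lambda_j)z^j+o(z^j)$. Every wave is conjugate to one that has a type. The \emph{velocity} of $P$ is $v_P=d\omega_P/d\log q_P$, a curve in $V^*$. By (\ref{branch}), waves of non-proportional types have different velocities, and
\begin{equation}\label{infinite}
\text{no velocity stays in a finite dimensional subspace of }V^*.
\end{equation}

Take waves $P_1,P_2,P_3$ and evaluate $P_i$ at its own variable $z_i$, with all $z_i$ near one very general small number. For $I\subset\{1,2,3\}$ write $(q_I,\omega_I)=\sum_{i\in I}P_i(z_i)$. We look for a common solution of all our equations of the form
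\[
u_n=\sum_{I\neq\emptyset} q_I^n\,S_I\prod_{i\in I}\epsilon_i,\qquad S_i=e_{P_i},\quad\epsilon_i^2=0,\quad\partial_F\epsilon_i=\omega_i(F)\epsilon_i .
\]
The conditions are, for all $F\in V$,
\begin{align}
(\omega_{12}(F)-\Omega_F(q_{12}))S_{12}&=B_F(S_1,S_2),\label{two}\\
(\omega_{123}(F)-\Omega_F(q_{123}))S_{123}&=C_F(S_1,S_2,S_3)+\sum_{\rm cyclic}B_F(S_{12},S_3),\label{three}
\end{align}
together with the permutations of (\ref{two}). They have a unique meromorphic solution. Indeed, if $\omega_I$ were identically a joint eigenvalue, with $|I|\ge2$, differentiation would give $v_{P_i}(z_i)=v_{P_l}(z_l)$ for $i,l\in I$, against (\ref{infinite}). So the matrices on the left are invertible for some $F_0\in V$, and we solve the equations for $F_0$. As $F$ commutes with $F_0$, the difference $\partial_Fu-F(u)$ solves the linearized $F_0$-equation. It has no terms linear in the $\epsilon_i$, and so it vanishes by the same invertibility.

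We call a pair of waves $P_1,P_2$ \emph{admissible} if $q_{P_1}q_{P_2}$ is nonconstant, or if it equals $1$ and $\omega_{P_1}+\omega_{P_2}$ is nonconstant. Two waves with types and nonzero sum are always admissible. An admissible pair is \emph{resonant} if $S_{12}$ has a pole along $z_1=z_2$. Since $S_{12}$ comes from a rational function on $\mathcal X\times\mathcal X$, resonance is $\G$-invariant, and each wave is resonant with only finitely many others.

\begin{lemma}\label{pair}
If $P_1,P_2$ are resonant, then $P_1+P_2$ is a wave, and the leading coefficient of $S_{12}$ along $z_1=z_2$ is a multiple of $e_{P_1+P_2}$. If the pole is not simple, then $v_{P_1}=v_{P_2}=v_{P_1+P_2}$.
\end{lemma}
\begin{proof}
By (\ref{poles}), the symbols in (\ref{two}) are regular on the diagonal. So the leading coefficient is a joint eigenvector with eigenvalue $\omega_{P_1}+\omega_{P_2}$. The case $q_{P_1}q_{P_2}=1$ is excluded because $\Omega_F(1)$ is nilpotent. Let $\omega(q)$ be the corresponding branch of eigenvalues and $\ell$ its left eigenvector. Then $(\omega_{12}-\omega(q_{12}))\,\ell S_{12}$ is regular. If the pole is multiple, the first factor has zero derivatives on the diagonal, which is the last claim.
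\end{proof}

\begin{lemma}\label{types}
\begin{enumerate}
\item[1.] Suppose that the sum of two waves of types $\alpha$ and $\beta\ne-\alpha$ is a wave. Then $\alpha+\beta\in\Phi$, and the sum has type $\alpha+\beta$.
\item[2.] Let $\alpha,\beta,\alpha+\beta\in\Phi$. Every wave of one of these types belongs to exactly one triple of waves $P,P',P+P'$ of types $\alpha,\beta,\alpha+\beta$. The pair $P,P'$ is resonant.
\end{enumerate}
\end{lemma}
\begin{proof}
In 1 the sum lies on a branch $\omega^\gamma$, so $(\alpha+\beta)(\Lambda_j)=x^j\gamma(\Lambda_j)$ for all $j$, where $x=(\alpha+\beta)(\Lambda)/\gamma(\Lambda)$. Then $x\ne0$ and (\ref{orbit}) applies.

For 2 we use the notation and the index $j$ of part 2 of Proposition \ref{ds}, and we work in the variables $w$. Put $z_2=z_1(1+y)$ and $\delta=\omega^\alpha(k_1)+\omega^\beta(k_2)-\omega^\gamma(k_1+k_2)$. The series $z_1^{-j}\delta(F_j)\in\CC[[z_1,y]]$ vanishes at the origin and its $y$-derivative does not. So its zero set is a formal curve $y=y(z_1)$, which is a branch of an algebraic curve in $\mathcal X\times\mathcal X$. If $\ell$ is the left eigenvector of $\omega^\gamma$, then (\ref{two}) gives $\delta(F)\,\ell S_{12}=\ell B_F$. By Proposition \ref{ds}, $\ell B_{F_j}$ is a power of $z_1$ times a unit. Thus $S_{12}$ has a pole on the curve, and every $\delta(F)$ vanishes on it. Returning to the variables $u$ multiplies $S_{12}$ by an invertible matrix and adds a regular term, so the pole remains. Each of $z_1,z_2,z_3$ is a parameter on the curve, and the statement follows.
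\end{proof}

We will need each root to be a sum of two roots in several ways. This is the first place where the type of $\g$ matters.

\begin{lemma}\label{split}
If $\beta,\gamma,\beta+\gamma\in\Phi$, then $\beta(\Lambda)/\gamma(\Lambda)$ is not real. In types $F_4$ and $E_n$, every root $\alpha$ has three decompositions $\alpha=\beta+\gamma$ into roots of its own length for which the planes $\QQ\beta(\Lambda)+\QQ\gamma(\Lambda)$ are distinct. In type $G_2$ every root has at least two decompositions, and $\beta\mapsto\beta(\Lambda)$ is injective on the root lattice.
\end{lemma}
\begin{proof}
The real and imaginary parts of $\Lambda$ span the Coxeter plane. The roots vanishing on a nonzero vector of that plane form a system $A_1\times\dots\times A_1$, possibly empty \cite[V.6.2]{B}. This gives the first claim. The $\QQ$-span of the numbers $\beta(\Lambda)$ is a vector space over $\QQ(\zeta)$. Its dimension over $\QQ$ is therefore at least $2$ for $h=6$, and at least $4$ for $h=12,18,30$. In types $F_4$ and $E_n$, the roots of the same length as $\alpha$ at an angle $\pi/3$ with it span $\h^*$. Three of them have values independent modulo $\QQ\alpha(\Lambda)$. The decompositions in $G_2$ are seen by inspection.
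\end{proof}

A triple of waves is \emph{admissible} if its three pairs are, and $q_{P_1}q_{P_2}q_{P_3}$ is nonconstant.

\begin{theorem}\label{jacobi}
For every admissible pair the pole of $S_{12}$ along $z_1=z_2$ is at most simple. Define $[e_{P_1},e_{P_2}]$ to be the coefficient of $(z_1-z_2)^{-1}$, regarded as a multiple of $e_{P_1+P_2}$ in $\bigoplus_P\KK e_P$. This $\KK$-bilinear bracket is skew-symmetric, and it satisfies the Jacobi identity on admissible triples.
\end{theorem}
\begin{proof}
Fix an admissible triple. We claim that on any irreducible surface $D$ containing the line $z_1=z_2=z_3$, the matrix in (\ref{three}) is generically invertible for some $F$. Otherwise $\omega_{123}$ is a joint eigenvalue on $D$. Call its velocity $v_4$, and put $v_i=v_{P_i}(z_i)$, $k_i=\log q_i$, $k_4=\log q_{123}$. Differentiating, we have on $D$
\begin{equation}\label{web}
\sum_{i=1}^3(v_i-v_4)\,dk_i=0 .
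\end{equation}
We may assume that $z_1,z_2$ are independent on $D$, so that $v_1\ne v_2$. Writing $dk_3$ in terms of $dk_1,dk_2$, we see that the four points $v_i$ are collinear and that $v_3\ne v_4$. Suppose $v_i=(1-\theta)v_1+\theta v_2$ with $i\in\{3,4\}$ and $\theta\ne0,1$. Differentiating along a level curve of $k_i$ gives a linear relation among $v_1'(z_1)$, $v_2'(z_2)$ and $v_1-v_2$. For fixed $z_2$, the class of $v_1-v_2$ modulo $v_2'$ then stays on a line, against (\ref{infinite}). Hence, say, $v_3=v_1$ and $v_4=v_2$. Now (\ref{web}) shows that $P_1+P_3$ is constant on $D$, which contradicts admissibility. The claim is proved.

It follows from (\ref{three}) that, near a general point of the line, $S_{123}$ has poles only along the planes $z_i=z_l$, of order at most that of $S_{il}$. Assume that these three poles are at most simple. Then
\[
\Theta=(z_1-z_2)(z_2-z_3)(z_3-z_1)S_{123}
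\]
is holomorphic. Take the residue of (\ref{three}) at $z_1=z_2$ and compare with (\ref{two}). If $[e_{P_1},e_{P_2}]=Ne_{P_1+P_2}$, we obtain
\begin{equation}\label{res}
-\frac{\Theta(z_2,z_2,z_3)}{(z_2-z_3)^2}=N(z_2)\,S(z_2,z_3),
\end{equation}
where $S$ solves (\ref{two}) for the pair $P_1+P_2,P_3$. The right side is zero if $P_1,P_2$ are not resonant. The cyclic permutations of (\ref{res}) also hold. If one of the three right sides has at most a simple pole, then $\Theta$ vanishes on the line, and the other two have at most simple poles as well. In that case the three residues add up to $-2(\partial_1+\partial_2+\partial_3)\Theta=0$ on the line. This is the Jacobi identity.

It remains to exclude a pair $Q,P$ with a multiple pole. By Lemma \ref{pair}, $v_Q=v_P=v_{P+Q}$. After conjugation $Q$ has a type. By Lemmas \ref{types} and \ref{split}, $Q$ has two decompositions $P_1+P_2$ into resonant waves, such that the four $\log q_{P_i}$ have distinct leading terms. For one of them the triple $P_1,P_2,P$ is admissible. Since $v_{P_i}\ne v_Q$, Lemma \ref{pair} shows that its three pairs have at most simple poles. So does the pair $P_2+P,P_1$, if it occurs. By the previous paragraph the pole of $Q,P$ is at most simple, a contradiction.
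\end{proof}

We will often use the following consequence. If $P_1,P_2$ and $P_1+P_2,P_3$ are resonant and the triple is admissible, then, after possibly exchanging $P_1$ and $P_2$, the pairs $P_1,P_3$ and $P_1+P_3,P_2$ are resonant.

\begin{proposition}\label{block}
There is an additive map $\alpha\mapsto P_\alpha$ on the root lattice such that $P_\alpha$ is a wave of type $\alpha$ for every $\alpha\in\Phi$. Some element of $\G$ takes every $P_\alpha$ to $P_{c\alpha}$.
\end{proposition}
\begin{proof}
Let $P$ have type $\beta$. We first show that $-P$ is a wave of type $-\beta$. Choose a root $\alpha\neq\pm\beta$ with $\alpha+\beta\in\Phi$ and $\alpha-\beta\notin\Phi$. Take $R$ of type $\alpha$ resonant with $P$, and $P'$ of type $-\beta$ resonant with $R+P$. Then $R'=R+P+P'$ has type $\alpha$. Suppose $P+P'\neq0$. Since $R,P'$ are not resonant, the Jacobi identity shows that $P+P'$ is a wave. It has $k=\log q_{P+P'}=o(z)$, and its eigenvalue on $F_{h+1}$ is $O(k^{h+1})$. But this eigenvalue equals $(\omega_{R'}-\omega_R)(F_{h+1})\sim(h+1)z^hk$. Hence $P'=-P$.

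The Dynkin diagram is a tree, so we can choose waves $P_{\alpha_i}$ for the simple roots with adjacent ones resonant. Extend additively. We argue by induction on the height of a positive root $\alpha$, which we may take to be at least $3$. Write $\alpha=\alpha'+\alpha_i$ and $\alpha'=\alpha''+\alpha_l$, with $\alpha',\alpha''$ positive roots. Let $R$ be the wave of type $\alpha_i$ resonant with $P_{\alpha'}$. By the Jacobi identity, $R$ is resonant with $P_\gamma$ for $\gamma=\alpha''$ or $\gamma=\alpha_l$. Then $\gamma+\alpha_i$ is a root of smaller height than $\alpha$, and $P_\gamma+P_{\alpha_i}$ is a wave. The uniqueness in Lemma \ref{types} gives $R=P_{\alpha_i}$, so $P_\alpha$ is a wave.

Finally, $z\mapsto\zeta z$ takes waves of type $\alpha$ to waves of type $c\alpha$. Follow it by a substitution $z\mapsto z+o(z)$ chosen so that one $P_\alpha$ goes to $P_{c\alpha}$. By uniqueness, all of them do.
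\end{proof}

We call the $\G$-conjugates of $\{P_\alpha\}_{\alpha\in\Phi}$ \emph{blocks}. Every wave lies in a block. In a block, two non-opposite waves are resonant exactly when their roots add up to a root.

\section{The root system of a discretization}

A wave may have resonances outside a given block, which the continuous limit does not see. In this section $\g$ is of type $F_4$ or $E_n$, and we will show that these resonances still fit in a finite root system.

Let $\bar P$ be the class of $q_P$ in the $\QQ$-vector space $\KK^*/\CC^*$. Two waves are \emph{independent} if their classes are linearly independent. A \emph{triangle} is a triple $P,P',P+P'$ with $P,P'$ independent and resonant. By Lemma \ref{split}, all resonant pairs in a block give triangles. Moreover, each wave $R$ has three decompositions $R=R_1+R_2$ in a block, into roots of the same length, whose classes span three distinct planes. We call them \emph{splittings}. Let $\LL$ be the abelian group generated by all waves, with one additive relation for each triangle. It maps to the group of pairs $(q,\omega)$, so distinct waves remain distinct in $\LL$.

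\begin{lemma}\label{sl2}
For each wave $Q$ there is a homomorphism $\langle\,\cdot\,,Q\rangle:\LL\to\Z$, nonzero on only finitely many waves, with the following properties. Put $s_QP=P-\langle P,Q\rangle Q$.
\begin{enumerate}
\item[1.] The pairing is $\G$-invariant, and $\langle P_\beta,P_\alpha\rangle=\langle\beta,\alpha^\vee\rangle$.
\item[2.] If $P$ is a wave independent of $Q$, then $s_QP$ is a wave and $s_{s_QP}=s_Qs_Ps_Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operators $E_{\pm Q}=[e_{\pm Q},\,\cdot\,]$ act, with finite rank, on the span of the $e_P$ with $P$ independent of $Q$. Their commutator is diagonal, say $[E_Q,E_{-Q}]e_P=\eta(P)e_P$. Applying the Jacobi identity twice shows that $\eta$ is additive on any triangle whose three members are independent of $Q$.

Let $R$ be dependent on $Q$, and let $P,R,P+R$ be a triangle. Choose a splitting $R=R_1+R_2$ whose plane does not contain $\bar P$. By the Jacobi identity we can pass from $P$ to $P+R$ by adding $R_1$ and $R_2$ in some order, through triangles of the previous kind. So $\eta(P+R)-\eta(P)=\eta(R_1)+\eta(R_2)$. As there are three splittings, one of them serves for any two given $P$. The difference is therefore independent of $P$, and we define $\eta(R)$ to be its value. Now $\eta$ is additive on all triangles whose sum is independent of $Q$. For any wave $P$, choose a splitting $P_1+P_2$ with both terms independent of $Q$. The triangles $P,-P_1,P_2$ and $-P,P_2,-P_1$ give $\eta(-P)=-\eta(P)$.

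Write $Q=Q_1+Q_2$ in a block, with roots of equal length. The operators $E_{\pm Q}$ preserve the span of $e_{Q_1}$ and $e_{-Q_2}$, and neither vanishes on it. Hence $\eta(Q_1)=-\eta(-Q_2)\ne0$ and $\eta(Q)=2\eta(Q_1)$. So the $E_{\pm Q}$ generate $\mathfrak{sl}_2$, and $e_P$ has weight
\[
\langle P,Q\rangle=2\eta(P)/\eta(Q).
\]
The representation is locally finite. Thus the maximal chain of resonances $P-aQ,\dots,P+bQ$ spans an irreducible module, and $\langle P,Q\rangle=a-b$. This gives integrality, $\G$-invariance, and the fact that $s_QP$ is a wave. It also shows that if $P,P',R$ is a triangle, so is $R,-P',P$, which yields additivity on the remaining triangles. Splittings extend integrality, invariance and finiteness of the support to the waves dependent on $Q$. The linear functional $\beta\mapsto\langle P_\beta,P_\alpha\rangle$ equals $1$ on the roots of the length of $\alpha$ at an angle $\pi/3$ with it, so it is $\alpha^\vee$.

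For the last identity, let $\Pi$ be the plane spanned by $\bar P,\bar Q$. On the span of the $e_R$ with $\bar R\notin\Pi$, the Jacobi identity says that $e_{\pm P+nQ}\mapsto E_{\pm P+nQ}$ is equivariant for our $\mathfrak{sl}_2$. Its Weyl element therefore conjugates $E_{\pm P}$ to multiples of $E_{\pm s_QP}$, and it takes $e_R$ to a multiple of $e_{s_QR}$. So $\langle s_QR,s_QP\rangle=\langle R,P\rangle$. Splittings show that such $R$ generate $\LL$, and the identity follows.
\end{proof}

\begin{theorem}\label{roots}
The relation $\langle P,Q\rangle\ne0$ between waves is symmetric. The connected component $\Delta$ of the block $\{P_\alpha\}$ for this relation is finite. The image in $\LL\otimes\QQ$ of
\[
\tilde\Delta=\{s_QP:\ P,Q\in\Delta\}
\]
is a root system $\Phi'\supset\Phi$. It is of type $F_4$ if $\Phi$ is, and of type $E$ otherwise. The elements of $\tilde\Delta$ with nonconstant $q$ are exactly the waves of $\Delta$.
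\end{theorem}
\begin{proof}
Let $P,Q$ be dependent waves. Choose a splitting $P=P_1+P_2=s_{P_1}P_2$ and put $P_i'=s_QP_i$. These are waves independent of $Q$, and
\[
s_QP=s_{P_1'}P_2'=P_1'+P_2'.
\]
If $P_1',P_2'$ are independent, Lemma \ref{sl2} shows that $s_QP$ is a wave and that $s_{s_QP}=s_Qs_Ps_Q$. If they are dependent, the class of $s_QP$ lies on the two distinct lines $\QQ\bar Q$ and $\QQ\bar P_1'$, so its $q$ is constant. In particular, if $\langle P,Q\rangle=0$ for any two waves, then $s_P$ and $s_Q$ commute, and hence $\langle Q,P\rangle=0$.

Next, $\tilde\Delta$ contains $\Delta$, and we claim that it is stable under $s_R$ for $R\in\Delta$. This is clear on its waves. We have just written any other element as $s_QP$ in two ways, using dependent pairs on two different lines. So we may assume that $R$ is independent of both $P$ and $Q$, and then $s_Rs_QP=s_{s_RQ}(s_RP)\in\tilde\Delta$.

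Suppose that $Q_0,\dots,Q_4$ is a shortest path in $\Delta$. The element $s_{Q_3}s_{Q_2}Q_1$ of $\tilde\Delta$ pairs nontrivially with both $Q_0$ and $Q_4$. It is a wave, or a combination of two adjacent waves, so $Q_0$ and $Q_4$ are at distance at most $3$. This contradiction bounds the diameter. Each wave has finitely many neighbors, and so $\Delta$ is finite.

Thus $\Phi'$ is a finite set stable under integral reflections in all its elements. That is, it is a root system, irreducible because $\Delta$ is connected. It contains $\Phi$ with the same Cartan integers. The classical systems, reduced or not, have only classical subsystems, and the statement about the type follows.
\end{proof}

We also need the fibers of $\tilde\Delta\to\Phi'$. Lift the simple roots to $\tilde\Delta$ and extend additively to a map $\iota$. Using the simple reflections we see that $\iota(\Phi')\subset\tilde\Delta$. The fiber over $\alpha$ is $\iota(\alpha)+Z_\alpha$, where $Z_\alpha\ni0$ is a finite set of torsion elements, and
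\[
Z_\beta-\langle\beta,\alpha^\vee\rangle Z_\alpha\subset Z_{s_\alpha\beta}.
\]
Hence $Z_\alpha$ depends only on the length of $\alpha$. It is a group, because the roots of each length contain an $A_2$. Since some roots of each length lift to waves, it embeds in the torsion of the group of pairs $(q,\omega)$. So it is cyclic, say of order $n_\alpha$. In type $F_4$ the inclusion above gives $2Z_{\rm short}\subset Z_{\rm long}\subset Z_{\rm short}$. As $F_4$ is self-dual, in all cases
\[
\Sigma=\{n_\alpha\iota(\alpha):\ \alpha\in\Phi'\}\subset\LL
\]
is a root system of the same type as $\Phi'$. It does not depend on $\iota$.

\section{The exceptional algebras}

We will now count the unknowns in terms of $\Sigma$, and then treat $G_2$ by a direct argument.

\begin{theorem}\label{nogo}
The hierarchies of types $F_4$, $E_6$, $E_7$ and $E_8$ have no discretization.
\end{theorem}
\begin{proof}
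Let $W$ be the Weyl group of $\Sigma$, and let $\mathbb T$ and $Z$ be the maximal torus and the center of its simply connected group. Choose $t\in\mathbb T(\KK)$ so that $\alpha(t)$ is the $q$-component of $\alpha$ for all $\alpha\in\Sigma$. Let $Y$ be the smooth projective curve whose function field is generated by the coordinates of $t$ and of the waves in $\Delta$. The stabilizer of $\Delta$ in $\G$ acts on $Y$ through a finite group $\Gamma$. The map $t$ is equivariant for a homomorphism $\Gamma\to Z\rtimes\Aut\Sigma$.

Fix a nonconstant $q\in\KK$, and consider the pairs formed by a wave $P\in\Delta$ and a $\CC$-embedding $\sigma:\CC(Y)\to\KK$ with $\sigma(q_P)=q$. Each of the $r$ waves over $q$ is of the form $\sigma P$. Since $\G$ permutes the connected components, two pairs give the same wave exactly when they differ by an element of $\Gamma$. Therefore
\[
r|\Gamma|=\sum_{P\in\Delta}\deg q_P=\sum_{\alpha\in\Sigma}\deg\alpha(t).
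\]

Let $\Gamma_0\subset\Gamma$ be the preimage of $W$. Put $C=Y/\Gamma_0$ and $\bar\Gamma=\Gamma/\Gamma_0$. The group $\bar\Gamma$ acts faithfully on $C$. It is trivial if $\Sigma$ is $F_4$ or $E_8$, it lies in $Z=\Z/2$ for $E_7$, and it lies in $Z\rtimes\Z/2=S_3$ for $E_6$. The fundamental characters $\chi_i(t)$ are rational functions on $C$, and we call their degrees $d_i$. Given $x\in C$, the pole orders of $t$ at a point above $x$ define a cocharacter. Let $\nu_x$ be its dominant conjugate, divided by the ramification index. Our count becomes
\begin{equation}\label{count}
\sum_{x\in C}\langle2\rho,\nu_x\rangle=r|\bar\Gamma| .
\end{equation}
Let $\varpi_i$ be the fundamental weights. The pole of $\chi_i$ at $x$ has order at most $\langle\varpi_i,\nu_x\rangle$, with equality if $\langle\alpha_i,\nu_x\rangle>0$. In particular the $\chi_i$ are not all constant.

The sum of the positive roots that involve $\alpha_i$ is $N_i\varpi_i$, where, in the numbering of \cite{B},
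\[
\begin{array}{c|l}
\Sigma&N_1,N_2,\dots\\ \hline
F_4&8,\ 5,\ 7,\ 11\\
E_6&12,\ 11,\ 9,\ 7,\ 9,\ 12\\
E_7&17,\ 14,\ 11,\ 8,\ 10,\ 13,\ 18\\
E_8&23,\ 17,\ 13,\ 9,\ 11,\ 14,\ 19,\ 29
\end{array}
\]
Since $\nu_x$ is dominant, $\langle2\rho,\nu_x\rangle\ge N_i\langle\varpi_i,\nu_x\rangle$, and so
\begin{equation}\label{bound}
N_id_i\le r|\bar\Gamma| .
\end{equation}
Every $N_i$ exceeds the rank of $\Sigma$, which is at least $r$. Hence $\bar\Gamma\ne1$, and $\Sigma$ is $E_7$ or $E_6$.

When $\Sigma$ has rank $r$ we have $\Phi'=\Phi$. Then $t$ is central at the point $z=0$ of $Y$, and we choose $t$ to equal $1$ there. Let $o\in C$ be the image of this point.

\emph{Case $\Sigma=E_7$.} Here $|\bar\Gamma|=2$. The functions $\chi_2,\chi_5,\chi_7$ are odd under the involution, and the others are even. If $r=7$, then $\chi_7$ is constant by (\ref{bound}), hence zero. But $\chi_7(o)=56$. If $r=6$, then (\ref{bound}) gives $d_3,d_4,d_5\le1$, and the other $d_i$ vanish. Even functions have even degree, so only $\chi_5$ has poles. Thus $\langle\alpha_i,\nu_x\rangle=0$ for $i\ne5$, and the left side of (\ref{count}) is $10d_5$. The right side is $12$.

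\emph{Case $\Sigma=E_6$.} Now $r=6$. We first check that the orbit of $o$ under $\bar\Gamma$ is free. An element of $\Gamma$ fixing the point $z=0$ fixes $1\in\mathbb T$, so it acts through some $\gamma\in\Aut\Phi$. It takes $\omega_{P_\alpha}$ to $\omega_{P_{\gamma\alpha}}$, and it multiplies leading terms of order $z^j$ by $b^j$, for some constant $b\ne0$. By (\ref{orbit}), $\gamma$ is a power of $c$, so the element lies in $\Gamma_0$. We will also use that the positive roots involving $\alpha_1$ or $\alpha_6$ add up to $8(\varpi_1+\varpi_6)$, which gives
\begin{equation}\label{bound2}
8(d_1+d_6)\le6|\bar\Gamma| .
\end{equation}

Suppose $|\bar\Gamma|=2$. The involution exchanges $\chi_1$ and $\chi_6$ up to constant factors, so both are constant by (\ref{bound2}). It fixes $\chi_2$ and $\chi_4$, which are then constant by (\ref{bound}). Hence $\chi_3$ or $\chi_5$ has degree $1$. At the second point of the orbit of $o$, the value of $t$ is central and has $\chi_1=27$, so it is $1$. A function of degree $1$ then takes the same value at two points, which is impossible.

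Suppose $|\bar\Gamma|=3n$, with $n=1$ or $2$. The subgroup $Z$ multiplies $\chi_1$ and $\chi_6$ by inverse primitive cube roots of unity. Both functions take the value $27$ at $n$ points of the orbit of $o$ and are nonconstant, so (\ref{bound2}) gives $d_1=d_6=n$. As $n<3$, their poles are fixed by $Z$. At a fixed point their orders differ modulo $3$. A common pole would thus have orders $1$ and $2$, which forces $n=2$. An involution would carry it to a second common pole, with orders $2$ and $1$, and we would have $d_1\ge3$. So there is no common pole, and the left side of (\ref{count}) is at least $12d_1+12d_6=24n$. The right side is $18n$.
\end{proof}

\begin{theorem}\label{g2}
The hierarchy of type $G_2$ has no discretization.
\end{theorem}
\begin{proof}
By Lemma \ref{split}, the classes $\bar P_\alpha\in\KK^*/\CC^*$ span a plane $\Pi$, which we identify with $\QQ\Phi$. We first prove that a block $\Phi_2$ containing some $P_\alpha$ spans the same plane.

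Suppose it does not, so that only its waves $\pm P_\alpha$ have classes in $\Pi$. Let $E_\beta=[e_{P_\beta},\,\cdot\,]$ act on the span of the $e_P$ with $\bar P\notin\Pi$. For $\beta+\gamma\ne0$, the Jacobi identity shows that $[E_\beta,E_\gamma]$ is a nonzero multiple of $E_{\beta+\gamma}$ if $\beta+\gamma\in\Phi$, and is zero otherwise. Since $E_\alpha\ne0$, no $E_\beta$ vanishes. Each $E_\gamma$ is an eigenvector for the commutator with the diagonal operator $[E_\beta,E_{-\beta}]$, as we see for $\gamma=\pm\beta$ by decomposing $\gamma$. The eigenvalue is linear in $\gamma$. Its sum over a nontrivial $\beta$-string is zero, and it is nonzero at the end of the string. So it is a nonzero multiple of $\langle\gamma,\beta^\vee\rangle$. After rescaling, the Serre relations hold, and we have a locally finite representation of $G_2$.

Each $e_P$ is a weight vector, of weight $\wt P$ say, and it generates a module with one dimensional weight spaces. The only irreducible $G_2$-modules with this property have dimensions $1$ and $7$ \cite[Theorem 4.6.3]{H}. Thus $\wt P$ is zero or a short root, and these weights contain no nonconstant arithmetic progression of four terms. On $\Phi_2\setminus\{\pm P_\alpha\}$ the weight is additive by the Jacobi identity, and adding $P_\alpha$ adds $\alpha$ to it. If $P_\alpha$ is short in $\Phi_2$, it has a string of four roots, which is impossible. If it is long, $\Phi_2$ contains a root $R$ and roots $R_i=R_0+iR$, $0\le i\le3$, with $R_0+R_3=P_\alpha$. Then $\wt R=0$. The relation $R=R_1+(R_3-P_\alpha)$ gives $\alpha=2\wt R_1$, which is also impossible. This proves our assertion.

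Restrict the valuations of $\KK$ over $\CC$ to $\Pi$. The nonzero restrictions span a finite, nonempty set $\mathcal N$ of rational rays in $\Pi^*$. By what we have proved, any $\sigma\in\G$ taking some $P_\alpha$ to some $P_\beta$ preserves $\Pi$, and hence $\mathcal N$. By Proposition \ref{block}, $\mathcal N$ is a union of orbits of the rotation $c$, each with six rays. The linear maps preserving $\mathcal N$ form a finite group modulo positive scalars. This group contains $c$, so it consists of similarities. In particular, the stabilizer of $P_\alpha$ acts on $\Pi$ through a group of order at most $2$.

Let $d_\alpha$ be the degree of $q$ on the component of $\mathcal X$ containing $P_\alpha$. The places of $\KK$ at which $q_{P_\alpha}$ has a pole form at most $d_\alpha$ orbits under the stabilizer of $P_\alpha$. So the open half-plane $\alpha<0$ contains at most $2d_\alpha\le4$ rays of $\mathcal N$. Two orbits of $c$ would put at least five rays there, and hence $\mathcal N$ is a single orbit.

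If $\mathcal X$ has two components, then $d_\alpha=1$ for all $\alpha$. In that case $\mathcal N$ contains a ray orthogonal to a long root and a ray orthogonal to a short one, which a single orbit does not. If $\mathcal X$ is irreducible, some $\sigma$ takes a short $P_\alpha$ to a long $P_\beta$, and it acts on $\Pi$ as a rational similarity of ratio $\sqrt3$. Composed with a power of $c$ it fixes a rational ray, so its ratio is rational. Both cases are impossible.
\end{proof}

Theorems \ref{exist}, \ref{nogo} and \ref{g2} together prove Theorem \ref{main}.

\end{document}
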